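\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pos}{pos}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cont}{\mathfrak c}
\newcommand{\ulim}[1]{{#1}\text{-}\lim\nolimits_n}

\title[Selective pseudocompactness in products of groups]
{Selective pseudocompactness in products of topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in ZFC, the powers at which a topological group can cease
to be selectively pseudocompact or countably pracompact. For the first
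property the results are:
\begin{enumerate}
\item For every integer $k\geq 1$ there is a Boolean topological group $G$
such that $G^k$ is countably compact and $G^{k+1}$ is not selectively
pseudocompact.
\item A product of topological groups is selectively pseudocompact as soon
as all its finite subproducts are.
\end{enumerate}
Item (1) settles the product problem of Garc\'{\i}a-Ferreira and Tomita,
for which only consistent counterexamples were known.

Countable pracompactness behaves differently: every nonzero cardinal is the
least exponent at which the powers of some Boolean group fail to be
countably pracompact.
\end{abstract}

\maketitle

\section{Introduction}

The papers \cite{GT1,GT2,BRZ,TT1,TT2} study the two middle properties in the
chain
\begin{gather*}
\text{countably compact}\ \Rightarrow\ \text{countably pracompact}\\
\Rightarrow\ \text{selectively pseudocompact}\ \Rightarrow\
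\text{pseudocompact}
\end{gather*}
in the class of topological groups. The last property is preserved by products
of groups and the first is not, so one wants to know where productivity is
lost. We collect the relevant earlier results in one statement; the definitions
are given at the end of this section.

\begin{theorem}\label{known}
The following facts are known.
\begin{enumerate}
\item Every product of pseudocompact groups is pseudocompact \cite{CR}.
\item There are two countably compact groups whose product is not countably
compact \cite{HMRS}. For each $k\geq1$ there is a group $G$ such that $G^k$ is
countably compact and $G^{k+1}$ is not \cite{To19}.
\item Under the Continuum Hypothesis, for each $k\geq 1$ there is a group $G$
such that $G^k$ is countably compact and $G^{k+1}$ is not selectively
pseudocompact \cite{GT2}.
\item Under Martin's Axiom, there is a countably compact group whose square is
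not countably pracompact \cite{BRZ}.
\item If there are $\cont$ incomparable selective ultrafilters, the first power
of a group that is not countably pracompact can have exponent $\omega$. If there
are $2^\cont$ of them, it can have exponent $\kappa^+$ for any $\kappa$ with
$\omega\leq\kappa\leq 2^\cont$ \cite{TT2}.
\end{enumerate}
\end{theorem}

Garc\'{\i}a-Ferreira and Tomita asked whether selective pseudocompactness is
productive in topological groups, and their solution under CH left the problem
open in ZFC; see \cite{GT1,GT2}. To our knowledge it has stayed open through the
subsequent work on countably compact groups \cite{HMRS,TT1,RST,TR}.

There is a finer form of the problem. Call $\alpha$ the \emph{critical exponent}
of a group $G$ for a given property if $\alpha$ is the least cardinal such that
$G^\alpha$ lacks the property. For countable compactness, critical exponents are
at most $2^\cont$ \cite{GS}, and Comfort asked which ones occur (see
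\cite{To05}). Tomita and Trianon-Fraga \cite{TT2} raised the same question for
selective pseudocompactness and for countable pracompactness.

We answer the product problem and both questions of Tomita and Trianon-Fraga in
ZFC. Theorem~\ref{finite} removes CH from item (3), and hence Martin's Axiom from
item (4). Theorem~\ref{products} shows that, for products of groups, selective
pseudocompactness is decided by the finite subproducts. Its critical exponents
are therefore exactly the positive integers. In Theorem~\ref{pracompact} we remove
both the selective ultrafilters and all restrictions on the exponent from
item (5). In particular, the bound of \cite{GS} has no analogue for countable
pracompactness.

Our method comes from a construction of Galindo, Tkachenko, Bruguera and
Hern\'andez in Pontryagin duality \cite[Lemma~4.6 and Remark~4.8]{GTBH}. They
build a pseudocompact group with a continuous projection $\pi$ onto the Cantor
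group, and give it so many continuous characters that every countable subgroup
on which $\pi$ is one-to-one carries its Bohr topology. Linear independence of
the projections of a sequence can then be used to keep the sequence from
accumulating. This suits selective pseudocompactness, because independence of the
projections can be forced by open conditions. A countably compact group cannot
have all those characters. We show in Section~\ref{sec:finite} that enough of
them survive when limits are supplied for $k$ sequences at a time. In
Section~\ref{sec:pra} we use another feature of the same construction: a topology
is specified by listing the characters that are wanted on countable subgroups.

\subsection{Notation and terminology}
Topological groups are Hausdorff. A \emph{Boolean} group is a vector space over
$\Z(2)=\{0,1\}$, and independence means linear independence.

A point $y$ is an \emph{accumulation point} of a sequence $(x_n)$ if every
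neighborhood $W$ of $y$ contains $x_n$ for infinitely many $n$. For a free
ultrafilter $p$ on $\omega$, we write $y=\ulim{p}x_n$ if $\{n: x_n\in W\}\in p$
for every such $W$. The accumulation points of a sequence are exactly its limits
along free ultrafilters.

A space $X$ is \emph{countably compact} if every sequence in $X$ has an
accumulation point. It is \emph{countably pracompact} if it has a dense subset
$\Delta$ such that every sequence in $\Delta$ has an accumulation point in $X$.
It is \emph{selectively pseudocompact} if for all nonempty open sets $W_n$
($n\in\omega$) there are points $x_n\in W_n$ such that $(x_n)$ has an
accumulation point. This notion was introduced in \cite{GO} as strong
pseudocompactness; the present name and formulation are from \cite{DS}. All three
properties pass to continuous images.

For a map $f$ defined on $\omega$, the ultrafilter $f(p)$ consists of the sets
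whose preimages lie in $p$. Free ultrafilters $p,p'$ on $\omega$ are
\emph{isomorphic} if a permutation of $\omega$ takes one to the other. This is
the case whenever $f(p)=f'(p')$ for some one-to-one maps $f,f'$. A \emph{weak
$P$-point} is a point $p$ of $\omega^*=\beta\omega\setminus\omega$ that is not in
the closure of any countable subset of $\omega^*\setminus\{p\}$. Kunen \cite{Ku}
proved in ZFC that there are $2^\cont$ weak $P$-points. An isomorphism class has
at most $\cont$ members, so there are $2^\cont$ pairwise non-isomorphic ones.

Let $\Gamma$ be a well-ordered set and let $G=\Z(2)^{(\Gamma)}$ be the Boolean
group with basis $\{e_\xi:\xi\in\Gamma\}$. For $E\subset\Gamma$, the span of
$\{e_\xi:\xi\in E\}$ is denoted by $G_E$. The \emph{leading index} of a nonzero
$x\in G$ is
\[
\ell(x)=\max\supp(x).
\]
Vectors with pairwise distinct leading indices are independent. A sequence
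$g\colon\omega\to G\setminus\{0\}$ is \emph{reduced} if $\ell\circ g$ is
one-to-one.

\section{On products of selectively pseudocompact groups}

The groups in this section need not be Abelian. We first recall a standard
factorization.

\begin{lemma}\label{factor}
Let $W_n$ $(n\in\omega)$ be nonempty open subsets of a pseudocompact group $G$.
There are a continuous homomorphism $\pi$ of $G$ onto a compact metrizable group
$M$ and nonempty open sets $O_n\subset M$ with $\pi^{-1}(O_n)\subset W_n$.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.1]{CR}, $G$ is a subgroup of a compact group, and hence of a
product of compact metrizable groups. Each $W_n$ contains a nonempty trace of a
basic open set of this product. Let $\pi$ be the restriction to $G$ of the
projection onto the countably many coordinates on which these basic sets depend.
The group $M=\pi(G)$ is pseudocompact and metrizable, hence compact.
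\end{proof}

Points chosen in the sets $\pi^{-1}(O_n)$ stay in those sets when translated by
elements of $\ker\pi$. This allows us to move an accumulation point to any place
in its fiber.

\begin{theorem}\label{products}
A product $\prod_{i\in I}G_i$ of topological groups is selectively pseudocompact
if and only if $\prod_{i\in F}G_i$ is selectively pseudocompact for every finite
$F\subset I$.
\end{theorem}

\begin{proof}
\emph{Necessity:} The finite subproducts are continuous images of the product.

\emph{Sufficiency:} Let $W_n=\prod_i W_{n,i}$ be nonempty basic open sets. They
depend on countably many coordinates, and on the remaining coordinates we can
always select the identity. So we may assume that $I=\omega$.

For each $i$, Lemma~\ref{factor} gives a continuous homomorphism $\pi_i$ of $G_i$
onto a compact metric group $M_i$ and nonempty open sets $O_{n,i}\subset M_i$
with $\pi_i^{-1}(O_{n,i})\subset W_{n,i}$. We shrink $O_{n,i}$ so that its
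diameter is at most $2^{-n}$. Since $\prod_i M_i$ is compact and metrizable,
there are an infinite set $N\subset\omega$ and points $a_i\in M_i$ such that, for
every $i$, the sets $O_{n,i}$ with $n\in N$ converge to $a_i$. Choose
$y_i\in\pi_i^{-1}(a_i)$ and split $N$ into infinite sets $N_k$, $k\in\omega$.

Fix $k$. By hypothesis there are $x_{n,i}\in\pi_i^{-1}(O_{n,i})$, for $n\in N_k$
and $i\leq k$, such that the sequence $((x_{n,i})_{i\leq k})_{n\in N_k}$ has an
accumulation point $(z_{k,i})_{i\leq k}$. By continuity, $\pi_i(z_{k,i})=a_i$.
Hence the points
\[
x'_{n,i}=y_i\,z_{k,i}^{-1}\,x_{n,i}\qquad(n\in N_k,\ i\leq k)
\]
still belong to $\pi_i^{-1}(O_{n,i})$, and the translated sequence accumulates at
$(y_i)_{i\leq k}$.

For all other pairs $(n,i)$ take any $x'_{n,i}\in W_{n,i}$. Then
$x'_n=(x'_{n,i})_i$ lies in $W_n$. A basic neighborhood of $y=(y_i)_i$ depends
only on the coordinates $i\leq k$ for some $k$, so it contains $x'_n$ for
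infinitely many $n\in N_k$. Thus $y$ is an accumulation point of $(x'_n)$.
\end{proof}

\begin{corollary}\label{allpowers}
If all finite powers of a topological group are selectively pseudocompact, then
so are all its powers.
\end{corollary}

\section{Some results on prescribed limits}

Both of our constructions declare certain basis vectors to be ultrafilter limits
and then use the homomorphisms that respect these declarations. This scheme is
well established; see \cite{GTW} and, for its ZFC form, \cite{HMRS} and
\cite{TT1}, where weak $P$-points also appear. We prove the version that we need,
in which independence is read from leading indices.

\begin{lemma}\label{separate}
Let $I$ be countable. For $i\in I$, let $p_i$ be a weak $P$-point and let $f_i$
be a one-to-one map of $\omega$ to a set $X$. There are sets $U_i\in p_i$ such
that $f_i[U_i]\cap f_j[U_j]=\emptyset$ whenever $f_i(p_i)\neq f_j(p_j)$.
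\end{lemma}

\begin{proof}
We may assume that $X=\omega$. Each $f_i$ induces a homeomorphism of $\omega^*$
onto a clopen subset of $\omega^*$, so $f_i(p_i)$ is a weak $P$-point. List these
ultrafilters without repetitions as $u_0,u_1,\dots$, and choose $A_m\in u_m$
belonging to no other member of the list. The sets
$A'_m=A_m\setminus\bigcup_{l<m}A_l\in u_m$ are pairwise disjoint. Put
$U_i=f_i^{-1}(A'_m)$, where $f_i(p_i)=u_m$.
\end{proof}

\begin{definition}\label{system}
A \emph{limit system} on $G=\Z(2)^{(\Gamma)}$ consists of a set $R\subset\Gamma$
and, for each $\rho\in R$, a reduced sequence $g_\rho$ and a weak $P$-point
$p_\rho$ such that:
\begin{enumerate}
\item[(L1)] $\ell(g_\rho(n))<\rho$ for all $n$;
\item[(L2)] the ultrafilters $(\ell\circ g_\rho)(p_\rho)$, $\rho\in R$, are
pairwise distinct.
\end{enumerate}
A set $E\subset\Gamma$ is \emph{saturated} if $g_\rho$ takes its values in $G_E$
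for every $\rho\in E\cap R$. For such a set, a homomorphism
$\varphi\colon G_E\to\Z(2)$ is \emph{admissible} if
\begin{equation}\label{adm}
\varphi(e_\rho)=\ulim{p_\rho}\varphi(g_\rho(n))\qquad(\rho\in E\cap R).
\end{equation}
We denote by $\tau$ the group topology on $G$ generated by the admissible
homomorphisms of $G$.
\end{definition}

Every countable subset of $\Gamma$ is contained in a countable saturated set.

\begin{lemma}\label{hausdorff}
For every limit system the following hold.
\begin{enumerate}
\item If $E$ is saturated, each admissible homomorphism of $G_E$ extends to an
admissible homomorphism of $G$.
\item The topology $\tau$ is Hausdorff and precompact, and
$e_\rho=\ulim{p_\rho}g_\rho(n)$ for all $\rho\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define $\varphi(e_\xi)$ by recursion on $\xi\in\Gamma\setminus E$. Use
\eqref{adm} if $\xi\in R$, which is possible by (L1), and put $\varphi(e_\xi)=0$
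otherwise.

(2) Only the Hausdorff property needs proof. Let $x\neq0$ and take a countable
saturated set $E$ with $x\in G_E$. By (L2) and Lemma~\ref{separate}, there are
$U_\rho\in p_\rho$ such that the vectors $g_\rho(n)$, with $\rho\in E\cap R$ and
$n\in U_\rho$, have pairwise distinct leading indices. Extend them to a basis
$b_0,b_1,\dots$ of $G_E$. Keeping this basis, delete finitely many points from
each $U_\rho$ so that every $g_\rho(n)$ with $n\in U_\rho$ comes after all the
$b_m$ occurring in the expansions of $x$ and of $e_\rho$.

Fix a vector $b_{m_0}$ occurring in the expansion of $x$, and define
$\varphi(b_m)$ by recursion on $m$. If $b_m=g_\rho(n)$ with $n\in U_\rho$, let
$\varphi(b_m)=\varphi(e_\rho)$, a value that is already determined. Otherwise let
$\varphi(b_m)=1$ if $m=m_0$ and $\varphi(b_m)=0$ if $m\neq m_0$. Then $\varphi$
is admissible on $G_E$ and $\varphi(x)=1$. Now apply (1).
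\end{proof}

\section{Countably compact groups over the Cantor group}\label{sec:finite}

We now solve the product problem. The first step is a normal form for finitely
many sequences.

\begin{lemma}\label{normal}
Let $\theta$ be an ordinal and let $x_1,\dots,x_k$ be sequences in
$\Z(2)^{(\theta)}$. After passing to a common subsequence, there are reduced
sequences $g_0,\dots,g_{r-1}$ in $\Z(2)^{(\theta)}$, with $0\leq r\leq k$, such
that:
\begin{enumerate}
\item the indices $\ell(g_j(n))$, for $j<r$ and $n\in\omega$, are pairwise
distinct;
\item each $x_i$ is the sum of a constant sequence and a linear combination of
$g_0,\dots,g_{r-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions are inherited by subsequences. We use induction on $k$, the case
$k=0$ being trivial. Suppose that $g_0,\dots,g_{r-1}$ serve for
$x_1,\dots,x_{k-1}$, and let $V$ be their span. Let $Z$ be the set of sequences
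$x_k+g+d$, where $g\in V$ and $d$ is constant. If some member of $Z$ vanishes on
an infinite set, it suffices to pass to that set.

Assume that each member of $Z$ has only finitely many zeros. Consider the pairs
$(z,N)$ such that $z\in Z$, the set $N\subset\omega$ is infinite, and
$z(n)+g(n)\neq0$ for all $n\in N$ and $g\in V$. Choose one for which
\[
\delta=\sup\{\ell(z(n))+1:n\in N\}
\]
is least. For each $n\in N$, some $g\in V$ minimizes $\ell(z(n)+g(n))$. As $V$ is
finite, we can shrink $N$ so that the same $g$ works for all $n\in N$, and replace
$z$ by $z+g$. This does not increase $\delta$. Now
$\ell(z(n))\neq\ell(g_j(n))$ for $n\in N$ and $j<r$, since otherwise adding
$g_j(n)$ would lower the leading index.

If $\ell(z(n))=\xi$ for infinitely many $n\in N$, then $z+e_\xi$, together with
all but finitely many of these $n$, gives a pair with supremum at most
$\xi<\delta$. So $\ell\circ z$ is finite-to-one on $N$. We can therefore pass to
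an infinite subset of $N$ on which (1) holds with $g_r=z$ added to the list.
\end{proof}

Let $K=\Z(2)^\omega$ be the Cantor group. For a nonzero $a\in K$ put
\[
v(a)=\min\{m:a(m)=1\}.
\]
If $v(a_1),\dots,v(a_s)$ are distinct and $s\geq1$, then $a_1+\dots+a_s\neq 0$ and
\begin{equation}\label{val}
v(a_1+\dots+a_s)=\min_i v(a_i).
\end{equation}
In particular, $v$ takes at most $k$ values on a subspace of dimension at most
$k$. The sets $O_m=\{a\neq0:v(a)=m\}$ are open in $K$ and converge to $0$.

\begin{theorem}\label{finite}
For every integer $k\geq1$ there is a Boolean topological group $G$ of
cardinality $\cont$ such that $G^k$ is countably compact and $G^{k+1}$ is not
selectively pseudocompact. Moreover, all compact subsets of $G$ are finite and
$G$ is Pontryagin reflexive.
\end{theorem}

\begin{proof}
Let $G=\Z(2)^{(\cont)}$. There are $\cont$ sequences in $G^k$ and, since
$\cf(\cont)>\omega$, the supports involved in any one of them are bounded in
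$\cont$. So we can list these sequences as $\{x_\theta:\theta\in\Theta\}$, where
$\Theta$ is a set of infinite limit ordinals below $\cont$ and $x_\theta$ takes
its values in $(G_\theta)^k$. Fix pairwise non-isomorphic weak $P$-points
$q_\theta$ ($\theta\in\Theta$) and $q_*$. For nonzero $a\in K$, let
\[
\beta(a)=\lfloor v(a)/(k+1)\rfloor .
\]

We define a homomorphism $\pi\colon G\to K$ by recursion on the basis, and a limit
system along with it. For $m<\omega$, let $\pi(e_m)$ be the characteristic
function of $\{m\}$. Suppose that $\theta\in\Theta$ and that $\pi$ is defined on
$G_\theta$. Apply Lemma~\ref{normal} to the $k$ coordinates of $x_\theta$. Denote
the resulting sequences by $g_{\theta+j}$, $j<r_\theta$, and their span by
$V_\theta$. Passing to a further subsequence, we arrange that $\pi\circ g$
converges in $K$ for each $g\in V_\theta$. The sequence
\[
\bar g(n)=\pi(g(n))-\lim_m\pi(g(m))
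\]
tends to $0$ and depends linearly on $g$. Since $V_\theta$ is finite, one more
passage to a subsequence gives:
\begin{enumerate}
\item[(a)] for $g\in V_\theta$, the sequence $\bar g$ is identically zero or has
no zero terms;
\item[(b)] if $g,h\in V_\theta$, both $\bar g$ and $\bar h$ are nonzero, and
$n\neq n'$, then $\beta(\bar g(n))\neq\beta(\bar h(n'))$.
\end{enumerate}
For $j<r_\theta$ we put $\rho=\theta+j$ in $R$ and set
\[
p_\rho=q_\theta,\qquad \pi(e_\rho)=\lim_n\pi(g_\rho(n)).
\]
The basis vectors not covered by these rules are sent to $0$.

Condition (L1) is clear. Condition (L2) follows from Lemma~\ref{normal}(1) for two
indices attached to the same $\theta$, and from the choice of non-isomorphic
ultrafilters for all other pairs. We give $G$ the topology $\tau$ of this limit
system. Every coordinate of $\pi$ is admissible, so $\pi$ is continuous.\smallskip

{\bf Claim~1.} \textit{The group $G^k$ is countably compact.}\smallskip

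Each coordinate of the chosen subsequence of $x_\theta$ is a constant plus a
member of $V_\theta$. By Lemma~\ref{hausdorff}(2), that subsequence has a
$q_\theta$-limit in $G^k$.\smallskip

{\bf Claim~2.} \textit{Let
$W_m=\prod_{i=0}^{k}\pi^{-1}(O_{(k+1)m+i})$ for $m\in\omega$. If $z_m\in W_m$ for
all $m$, then $(z_m)$ has no accumulation point in $G^{k+1}$.}\smallskip

Suppose that $y=(y_0,\dots,y_k)$ is an accumulation point. By continuity,
$\pi(y_i)=0$ for all $i\leq k$. Take a countable saturated set $E$ such that $G_E$
contains all $y_i$ and all $z_m(i)$. Let $\Theta_E$ be the countable set of those
$\theta\in\Theta$ for which $\theta+j\in E$ for some $j<r_\theta$.

By (b), the map $\beta\circ\bar g$ is one-to-one whenever $\bar g\neq 0$. Apply
Lemma~\ref{separate} to the maps $\beta\circ\bar g$ and the ultrafilters
$q_\theta$, where $\theta\in\Theta_E$, $g\in V_\theta$ and $\bar g\neq0$. Different
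values of $\theta$ give different image ultrafilters. For each $\theta$, let
$U_\theta\in q_\theta$ be the intersection of the finitely many sets so obtained
(or $\omega$, if there are none). Put
\[
Y_{\theta,n}=\{\bar g(n):g\in V_\theta\}\qquad(\theta\in\Theta_E,\ n\in U_\theta).
\]
These are subspaces of $K$ of dimension at most $k$. By (b) and the choice of the
sets $U_\theta$, the sets $\beta[Y_{\theta,n}\setminus\{0\}]$ are pairwise
disjoint.

Let $Y$ be the sum of all the $Y_{\theta,n}$. By \eqref{val},
\[
v[Y\setminus\{0\}]=\bigcup_{\theta,n}v[Y_{\theta,n}\setminus\{0\}].
\]
For a given $m$, at most one set in this union meets
$\{(k+1)m+i:i\leq k\}$, and that set has at most $k$ elements. Hence there is
$i(m)\leq k$ with
\[
(k+1)m+i(m)\notin v[Y\setminus\{0\}].
\]
Put $a_m=\pi(z_m(i(m)))$. The numbers $v(a_m)=(k+1)m+i(m)$ are distinct and lie
outside $v[Y\setminus\{0\}]$. By \eqref{val} again, the vectors $a_m$ are
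independent modulo $Y$. So there is a homomorphism $\psi\colon K\to\Z(2)$, not
required to be continuous, which vanishes on $Y$ and equals $1$ at every $a_m$.

If $\rho=\theta+j\in E\cap R$ and $n\in U_\theta$, then
$\pi(g_\rho(n))-\pi(e_\rho)=\bar g_\rho(n)\in Y$. Thus the restriction of
$\psi\circ\pi$ to $G_E$ is admissible. By Lemma~\ref{hausdorff}(1) it extends to a
continuous homomorphism $\varphi\colon G\to\Z(2)$. We have $\varphi(y_i)=0$ for
all $i$, while $\varphi(z_m(i(m)))=1$ for all $m$. Therefore
$(\ker\varphi)^{k+1}$ is a neighborhood of $y$ containing no $z_m$. This
contradiction proves Claim~2.\smallskip

The sets $W_m$ are open, and they are nonempty because $\pi(e_l)\in O_l$ for
$l<\omega$. So $G^{k+1}$ is not selectively pseudocompact.\smallskip

{\bf Claim~3.} \textit{Every compact subset of $G$ is finite.}\smallskip

Otherwise, by Lemma~\ref{normal}, a translate of some compact set contains a
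reduced sequence $g$. This sequence has a $q_*$-limit $y\in G$. Add a new largest
index $\cont$ to the system, with $g_\cont=g$ and $p_\cont=q_*$. The result is a
limit system on $\Z(2)^{(\cont+1)}$. By Lemma~\ref{hausdorff}(2), it has an
admissible homomorphism $\varphi$ with $\varphi(y)\neq\varphi(e_\cont)$. But
$\varphi$ is continuous on $G$, so both values equal $\ulim{q_*}\varphi(g(n))$.
This proves Claim~3.\smallskip

Finally, a pseudocompact Abelian group is reflexive if each of its compact subsets
lies in a compact subgroup \cite[Corollary~2.5]{GTBH}. This applies to $G$, since
finite subsets of a Boolean group generate finite subgroups.
\end{proof}

\begin{corollary}\label{selexp}
Selective pseudocompactness is not productive in topological groups. A cardinal is
the critical exponent of some topological group for this property if and only if
it is a positive integer.
\end{corollary}

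\begin{proof}
An infinite discrete group has critical exponent $1$, and Theorem~\ref{finite}
provides the other positive integers. Corollary~\ref{allpowers} excludes infinite
cardinals.
\end{proof}

\section{Powers of countably pracompact groups}\label{sec:pra}

In the preceding proof each sequence received its own isomorphism type of
ultrafilter. This is impossible in very large groups. The next construction uses
only two types and distributes them by means of a partition into stationary sets,
a familiar device from the construction of $\omega$-J\'onsson functions.

\begin{theorem}\label{pracompact}
For every infinite cardinal $\alpha$ there is a Boolean topological group $G$ such
that $G^\gamma$ is countably pracompact for all cardinals $\gamma<\alpha$, while
$G^\alpha$ is not.
\end{theorem}

\begin{proof}
Choose a cardinal $\mu\geq\alpha$ with $\mu^\omega=\mu$ and put $\lambda=\mu^+$.
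Then $\lambda^\omega=\lambda\leq2^\mu$. Throughout the proof, $\gamma$ ranges over
the cardinals with $0<\gamma<\alpha$. We fix:
\begin{itemize}
\item pairwise disjoint sets $C_\gamma$ with $|C_\gamma|=\gamma$, whose elements
are called \emph{colors}, and a well-ordering of all the colors;
\item a partition of $\lambda$ into unbounded sets $\Lambda_\gamma$;
\item functions $f_t\colon\lambda\to\{0,1\}$, $t<\mu$, that separate the points of
$\lambda$;
\item a partition of $\{\delta<\lambda:\cf(\delta)=\omega\}$ into stationary sets
$S_t$, $t<\mu$ (every stationary subset of $\lambda$ splits into $\lambda$
stationary sets \cite[Theorem~8.10]{Je});
\item two non-isomorphic weak $P$-points $q_0$ and $q_1$.
\end{itemize}

Let $A$ be a subset of order type $\omega$ of some $\Lambda_\gamma$, and let $t$
be such that $\sup A\in S_t$. We call $A$ \emph{homogeneous of sign $a$} if $f_t$
has the constant value $a$ on $A$. Every infinite subset of $\Lambda_\gamma$
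contains a homogeneous set. Let $\mathcal U$ be the family of all ultrafilters on
$\lambda$ of the form $s(q_a)$, where $s$ is the increasing enumeration of a
homogeneous set of sign $a$. For each $u\in\mathcal U$ fix one such representation
$u=s_u(q_{a_u})$. The range of $s_u$ lies in the unique $\Lambda_\gamma$ that
belongs to $u$.

Put
\[
\Gamma_0=\bigcup_\gamma(\Lambda_\gamma\times C_\gamma),\qquad
R=\bigcup_\gamma\{(u,j):u\in\mathcal U,\ \Lambda_\gamma\in u,\ j\in C_\gamma\}.
\]
We order $\Gamma_0$ lexicographically and well-order $\Gamma=\Gamma_0\cup R$ by
placing $R$ after $\Gamma_0$. The \emph{color} of an element of $\Gamma$, and of
the corresponding basis vector, is its second coordinate. Let
$G=\Z(2)^{(\Gamma)}$. For $\rho=(u,j)\in R$ define
\[
g_\rho(n)=e_{(s_u(n),j)},\qquad p_\rho=q_{a_u}.
\]
The ultrafilter $(\ell\circ g_\rho)(p_\rho)$ is the copy of $u$ in color $j$, so
this is a limit system.

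We have $G=D\oplus B$, where $D=G_{\Gamma_0}$ and $B=G_R$. For nonzero $x\in D$,
let $\pos(x)<\lambda$ be the first coordinate of $\ell(x)$. For $\nu<\lambda$, let
$D_\nu$ be the span of the vectors $e_{(\zeta,j)}\in D$ with $\zeta<\nu$. Each
homomorphism $D\to\Z(2)$ has exactly one admissible extension to $G$.

We shall use a topology coarser than $\tau$. List the functions from countable
subsets of $\Gamma_0$ to $\Z(2)$, including the empty function, as
$\{h_\nu:\nu<\lambda\}$. For each $\gamma$, list the finite subsets of
$\lambda\times C_\gamma$ as $\{w_\zeta:\zeta\in\Lambda_\gamma\}$. In each of these
lists every item is to occur $\lambda$ times. Let $\varphi_\nu$ be the admissible
homomorphism of $G$ such that, for $(\zeta,j)\in\Gamma_0$,
\[
\varphi_\nu(e_{(\zeta,j)})=
\begin{cases}
h_\nu(\zeta,j)&\text{if }(\zeta,j)\in\dom h_\nu,\\
1&\text{if }(\zeta,j)\notin\dom h_\nu,\ \zeta\geq\nu\text{ and }(\nu,j)\in w_\zeta,\\
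0&\text{otherwise.}
\end{cases}
\]
From now on $G$ carries the topology $\sigma$ generated by
$\{\varphi_\nu:\nu<\lambda\}$.

If $E$ is countable and saturated, every admissible homomorphism agrees with some
$\varphi_\nu$ on $G_{E\cap\Gamma_0}$, and hence on $G_E$. Thus $\sigma$ and $\tau$
coincide on countable subsets of $G$. It follows that $\sigma$ is Hausdorff, and
that sequences have the same ultrafilter limits and accumulation points in the two
topologies.\smallskip

{\bf Claim~1.} \textit{Each $G^\gamma$ is countably pracompact, and each $D_\nu$
is nowhere dense in $G$.}\smallskip

For $\zeta\in\Lambda_\gamma$, let
$d_\zeta=(e_{(\zeta,j)})_{j\in C_\gamma}\in G^{C_\gamma}$. Given a finite set
$P\subset\lambda\times C_\gamma$ and a function $\varepsilon\colon P\to\Z(2)$,
every sufficiently large $\zeta\in\Lambda_\gamma$ with
$w_\zeta=\varepsilon^{-1}(1)$ satisfies
\begin{equation}\label{pattern}
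\varphi_\nu(e_{(\zeta,j)})=\varepsilon(\nu,j)\quad\text{for all }(\nu,j)\in P.
\end{equation}
Hence $\{d_\zeta:\zeta\in\Lambda_\gamma\}$ is dense in $G^{C_\gamma}$. A sequence
in this set either has a constant subsequence or involves an infinite set of
indices $\zeta$. In the latter case that set contains a homogeneous set, so it
belongs to some $u\in\mathcal U$. The point $(e_{(u,j)})_{j\in C_\gamma}$ is the
limit of the points $d_\zeta$ along $u$, and so it is an accumulation point of the
sequence.

By \eqref{pattern}, the homomorphisms $\varphi_\nu$ are independent. Infinitely
many of them vanish on a given $D_\nu$, namely all $\varphi_{\nu'}$ with
$\nu'\geq\nu$ and $h_{\nu'}=\emptyset$. The closure of $D_\nu$ is therefore a
subgroup of infinite index in the precompact group $G$, and has empty interior.
This proves Claim~1.\smallskip

{\bf Claim~2.} \textit{Suppose that every sequence in a set $X\subset G$ has an
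accumulation point in $G$. Then only finitely many colors and finitely many
elements of $R$ occur in the supports of the members of $X$.}\smallskip

Suppose not. Then there are $x_n\in X$ and either colors $j_n$, or indices
$\rho_n\in R$, occurring in $\supp(x_n)$ but not in $\supp(x_m)$ for $m<n$. Let
$y\in G$, and take a countable saturated set $E$ such that $G_E$ contains $y$ and
all $x_n$. We define homomorphisms $\psi_n\colon G_E\to\Z(2)$ as follows.

In the case of colors, let $P_n$ be the coordinate projection of $G$ onto the span
of the basis vectors of color $j_n$. Take an admissible $\chi_n$ with
$\chi_n(P_nx_n)=1$, and let $\psi_n$ be the restriction of $\chi_n\circ P_n$.

In the other case, Lemma~\ref{separate} gives sets $U_\rho\in p_\rho$, for
$\rho\in E\cap R$, such that the sets of basis vectors $g_\rho[U_\rho]$ are
pairwise disjoint. Let $\psi_n$ equal $1$ on $e_{\rho_n}$ and on those members of
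$g_{\rho_n}[U_{\rho_n}]$ that do not occur in $x_0,\dots,x_n$, and $0$ on all
other basis vectors.

In both cases $\psi_n(x_n)=1$ and $\psi_n(x_m)=0$ for $m<n$, and at most one
$\psi_n$ is nonzero on any given basis vector. So $\sum_{n\in N}\psi_n$ is a
well-defined homomorphism for every $N\subset\omega$. It is admissible. In the
first case this holds because $e_\rho$ and all terms of $g_\rho$ have the same
color, and in the second because the sets $g_\rho[U_\rho]$ are disjoint.

Take $n_0$ with $\psi_n(y)=0$ for $n\geq n_0$. Deciding successively whether
$n\in N$, we obtain $N\subset\omega\setminus n_0$ such that
$\varphi=\sum_{n\in N}\psi_n$ satisfies $\varphi(x_n)=1$ for all $n\geq n_0$.
Since $\varphi(y)=0$, Lemma~\ref{hausdorff}(1) shows that $y$ is not an
accumulation point of $(x_n)$. As $y$ was arbitrary, Claim~2 follows.\smallskip

{\bf Claim~3.} \textit{If $q$ is a free ultrafilter and a reduced sequence $g$ in
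$D$ has a $q$-limit in $G$, then $(\pos\circ g)(q)\in\mathcal U$.}\smallskip

Write the limit as $y=d+\sum_{\rho\in Q}e_\rho$, with $d\in D$ and $Q\subset R$
finite. It suffices to show that $(\ell\circ g)(q)=(\ell\circ g_\rho)(p_\rho)$ for
some $\rho\in Q$. If not, there are $U\in q$ and $U_\rho\in p_\rho$ such that the
vectors $g(n)$, $n\in U$, and $g_\rho(n)$, $\rho\in Q$, $n\in U_\rho$, have
pairwise distinct leading indices. Extend them to a basis of $D$. Let $\varphi$
equal $1$ on those $g(n)$, $n\in U$, that do not occur in the expansion of $d$,
and $0$ on the rest of this basis. The admissible extension of $\varphi$ vanishes
at $y$, whereas $\ulim{q}\varphi(g(n))=1$. This contradiction proves
Claim~3.\smallskip

Suppose now that $\Delta$ is dense in $G^\alpha$ and that every sequence in
$\Delta$ has an accumulation point. For $\eta<\alpha$, let $F_\eta$ be the set of
colors occurring in the points $z(\eta)$, $z\in\Delta$. It is finite by Claim~2.
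Let $C'$ be the union of the finitely many $C_\gamma$ that meet $F_0$. Then
$|C'|<\alpha$, so there is a finite set $F\subset C'$ with $F_\eta\cap C'=F$ for
infinitely many $\eta$. Choose $m=|F|+1$ distinct nonzero indices
$\eta_1,\dots,\eta_m$ of this kind, and put $\eta_0=0$. By Claim~2, the
$B$-components of all $z(\eta_i)$, for $z\in\Delta$ and $i\leq m$, lie in a finite
subgroup $B_0$ of $B$.

For each nonempty $J\subset\{0,\dots,m\}$, the map
$z\mapsto\sum_{i\in J}z(\eta_i)$ from $G^\alpha$ to $G$ is continuous and open.
The set $D_\nu+B_0$ is nowhere dense by Claim~1. So for every $\nu<\lambda$ there
is $z_\nu\in\Delta$ such that none of the sums $\sum_{i\in J}z_\nu(\eta_i)$
belongs to $D_\nu+B_0$. Let $x^J_\nu$ be the $D$-component of this sum. Then
$x_\nu^J\neq0$ and $\pos(x^J_\nu)\geq\nu$.\smallskip

{\bf Claim~4.} \textit{For each $\nu$ there are nonempty $J,J'$ with
$\pos(x_\nu^J)\neq\pos(x_\nu^{J'})$.}\smallskip

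Suppose that all these ordinals equal $\zeta\in\Lambda_\gamma$. Taking $J=\{0\}$,
we see that $C_\gamma$ meets $F_0$, so $C_\gamma\subset C'$. The restrictions of
$x_\nu^{\{1\}},\dots,x_\nu^{\{m\}}$ to $\{\zeta\}\times C_\gamma$ are then supported
in $\{\zeta\}\times F$. Since $m>|F|$, they are dependent. Hence for some nonempty
$J$ the support of $x_\nu^J$ misses $\{\zeta\}\times C_\gamma$, which contradicts
$\pos(x_\nu^J)=\zeta$.\smallskip

Since $\lambda$ is regular and greater than $\mu$, Claim~4 yields an unbounded set
$T\subset\lambda$, an index $t<\mu$ and fixed sets $J,J'$ with the following
properties. The $B$-components of the points $z_\nu(\eta_i)$ do not depend on
$\nu\in T$, and the ordinals $\zeta_\nu=\pos(x_\nu^J)$ and
$\zeta'_\nu=\pos(x_\nu^{J'})$ satisfy
\[
f_t(\zeta_\nu)=0,\qquad f_t(\zeta'_\nu)=1\qquad(\nu\in T).
\]
The limit ordinals $\delta<\lambda$ such that $T\cap\delta$ is cofinal in $\delta$
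and $\zeta_\nu,\zeta'_\nu<\delta$ for all $\nu\in T\cap\delta$ form a closed
unbounded set. Choose such a $\delta$ in $S_t$. Then choose $\nu_n\in T$
increasing to $\delta$ with $\zeta_{\nu_n},\zeta'_{\nu_n}<\nu_{n+1}$. Both
$(\zeta_{\nu_n})$ and $(\zeta'_{\nu_n})$ increase strictly to $\delta$.

The sequence $(z_{\nu_n})$ has a $q$-limit for some free ultrafilter $q$. So the
reduced sequences $(x^J_{\nu_n})$ and $(x^{J'}_{\nu_n})$ have $q$-limits in $G$. By
Claim~3, the image of $q$ under $n\mapsto\zeta_{\nu_n}$ equals $s(q_a)$, where $s$
enumerates a homogeneous set $A$ of sign $a$. The set $A$ contains infinitely many
of the $\zeta_{\nu_n}$, so $\sup A=\delta\in S_t$ and $a=0$. Thus $q$ is
isomorphic to $q_0$. The same argument with $\zeta'_{\nu_n}$ shows that $q$ is
isomorphic to $q_1$. This contradicts the choice of $q_0$ and $q_1$. Hence
$G^\alpha$ is not countably pracompact.
\end{proof}

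The groups used in Corollary~\ref{selexp} realize the finite exponents for
countable pracompactness as well. Together with Theorem~\ref{pracompact} this
gives the full list.

\begin{corollary}
Every nonzero cardinal is the critical exponent of some Boolean topological group
for countable pracompactness.
\end{corollary}

\begin{corollary}\label{last}
There is a Boolean topological group which is not countably pracompact, although
all its powers are selectively pseudocompact.
\end{corollary}

\begin{proof}
Take $G^\omega$, where $G$ is given by Theorem~\ref{pracompact} for
$\alpha=\omega$, and apply Corollary~\ref{allpowers} to $G$.
\end{proof}

\begin{remark}
A selectively pseudocompact group that is not countably pracompact was constructed
in ZFC in \cite{TT1}. The stronger example of Corollary~\ref{last} was obtained
there from a selective ultrafilter.
\end{remark}

\end{document}
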